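\documentclass{lmcs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\kil}[1]{#1\lightning}
\newcommand{\docatch}[2]{\kw{do}\;#1\;\kw{catch}\;#2}
\newcommand{\call}[2]{#1\langle #2\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\rul}[3]{\dfrac{#2}{#3}\,\kw{(#1)}}

\begin{document}

\title{Self-Repairing Sessions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Affine session types let a participant abandon a protocol, and let its
partner catch the resulting exception. They guarantee that a failure
leaves nobody waiting. We ask whether they also allow a program to go
on working when every thread and every channel fails, permanently, at
a constant rate. The answer depends on one typing rule. Under the cut
rule of Linear and Affine Logic, crashes and broken channels obey an
exact exchange law. It follows that a program with at most $M$ threads
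lives for $O(\log M)$ rounds, as do $M$ threads that attempt no
recovery. Under the conventional rule for restriction there is instead
a threshold theorem. Below a fixed failure rate, recursive programs
without replicated servers can be compiled, with constant slowdown and
optimal logarithmic overhead, into programs that never get stuck and
that mask all failures with high probability. With $M$ threads a
program can then live for $2^{\Theta(M)}$ rounds.
\end{abstract}

\maketitle

\section{Introduction}

A session type is a contract between the two ends of a channel: it
says who speaks next and what may be said~\cite{HVK98}. For example,
$B=\oplus\{\kw{beat}:B\}$ is the type of an endpoint that sends
heartbeats for ever, and $\ov B=\&\{\kw{beat}:\ov B\}$ is the type of
the endpoint that listens to them. If $P$ uses $a$ according to $B$
and $Q$ uses $b$ according to $\ov B$, we connect them by writing
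$(\nu ab)(P\mid Q)$.

No real process keeps such a contract for ever. The \emph{affine
sessions} of Mostrous and Vasconcelos~\cite{MV18} allow $P$ to be
replaced by a cancellation $\kil a$, and allow $Q$ to notice this with
a $\kw{do}$-$\kw{catch}$ on its next action. Their system types
$(\nu ab)(P\mid Q)$ by the cut rule of logic, so that $P$ and $Q$
communicate over this channel only. In return, sessions are never left
stuck. The same combination of cancellation and cut is found in later
languages with exceptions~\cite{CP17,FLMD19}.

\subsection*{From Progress to Reliability}

A program that answers every failure by shutting down is never stuck.
Handlers are written for a further purpose, which is to keep the
program working. In this work we determine how far that is possible.

We run programs in parallel rounds. In each round, every thread
crashes with probability $\alpha$ and every channel is cut with
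probability $\beta$. Both faults are permanent, and the survivors see
both as cancellations. There is no reliable supervisor and no
directory through which lost partners can meet again. A program has to
repair itself by forking new threads and delegating new channels.

Our first result is that \emph{programs typed with cut cannot repair
themselves}. Let $N_t$ be the number of outputs that such a program
gives in round $t$. Whatever its handlers, and however it uses
recursion, delegation and replicated servers, we show in
Theorem~\ref{thm:exchange} that
\[
 \Ex_{\alpha,\beta}[N_t]=(1-\alpha)^t\;\Ex_{0,\gamma}[N_t]
 \qquad\text{where } 1-\gamma=(1-\alpha)(1-\beta).
\]
Thus a program that survives crashes must multiply exponentially when
channels break instead. If it never has more than $M$ threads, it is
still working in round $t$ with probability at most $M(1-\alpha)^t$.

Our second result is that \emph{cut is the only obstacle}. Suppose
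that restriction is typed in the conventional way, which allows
cycles. Then a program without replicated servers that does $W$ units
of work can be compiled into one that runs $O(\log W)$ times as many
threads, is slower by a constant factor, and produces the same outputs
with high probability, provided $\alpha$ and $\beta$ lie below a
threshold independent of $W$ (Theorem~\ref{thm:threshold}). The
logarithm is optimal. This is the overhead of von Neumann's theorem on
noisy circuits~\cite{vN56}, obtained here although the components and
their wiring are being destroyed.

For a service as simple as a clock, the lifetime attainable with $M$
threads is therefore $\Theta(\log M)$ with cut and $2^{\Theta(M)}$
with cycles.

Section~\ref{sec:example} illustrates both results on the clock.
Sections~\ref{sec:calculus} and~\ref{sec:typing} give the calculus and
the two typing disciplines. Section~\ref{sec:properties} contains the
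theorems, and Section~\ref{sec:related} compares them with earlier
work. The compiler and its proof are in the appendix.

\section{Unreliable Sessions by Example}\label{sec:example}

The prefix $\kw{sig}\;c$ sends a signal to the outside world. Our
running example is
\[
 \kw{Clock}()\doteq\kw{sig}\;\mathit{tick}.\,\call{\kw{Clock}}{}
\]
which lasts about $1/\alpha$ rounds. The usual remedy is a spare that
watches the main thread. Whichever of the two loses its partner starts
a new pair:
\begin{align*}
 \kw{Pair}()&\doteq(\nu ab)(\call{\kw{Main}}{a}\mid\call{\kw{Spare}}{b})\\
 \kw{Main}(a)&\doteq\kw{sig}\;\mathit{tick}.\,
   \docatch{\ov a\triangleleft\kw{beat}.\call{\kw{Main}}{a}}{\call{\kw{Pair}}{}}\\
 \kw{Spare}(b)&\doteq
   \docatch{b\triangleright\{\kw{beat}.\call{\kw{Spare}}{b}\}}{\call{\kw{Pair}}{}}
\end{align*}
This program is typed with cut, taking $a:B$. If channels never break,
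it has at most two threads and dies only when two crashes come within
a few rounds of each other. But when the channel is cut, both handlers
run, and there are two pairs that will never meet. The population then
grows exponentially. We can stop the growth by giving $\kw{Spare}$ the
handler $\mathbf 0$, at the price of making every crash of $\kw{Main}$
fatal. The exchange law says that every program typed with cut faces
this choice.

With cycles one can hold an election. Three threads on a triangle test
their channels, and each gives its vote to the first thread, in a
fixed order, that it can still reach, possibly itself. A thread with
two votes forks a new triangle, and the old threads stop. One fault
before the test is repaired, and no pattern of faults produces two
triangles.

A triangle still dies at a constant rate. A large clique is no better,
because a thread that consults many more than $1/\alpha$ peers will
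almost certainly crash before it finishes. Our compiler instead keeps
a large network of bounded degree, and rebuilds each of its threads by
a separate small election. Two majorities always overlap. This makes
each new thread unique, and it also supplies the voters who connect it
to its new neighbours.

\section{The Process Calculus of Unreliable Sessions}\label{sec:calculus}

We recall the calculus of~\cite{MV18}, add recursion and signals, and
define its execution under faults.

\subsection*{Syntax}

Prefixes $\rho$ and processes $P$ are given by
\begin{align*}
 \rho&::=a(x).P\;\mid\;\ov ab.P\;\mid\;a\triangleright\{l_i.P_i\}_{i\in I}
   \;\mid\;\ov a\triangleleft l.P\;\mid\;\kw{req}\;\ov ab.P\;\mid\;\kw{sig}\;c.P\\
 P&::=\rho\;\mid\;\docatch{\rho}{P}\;\mid\;\kw{acc}\;a(x).P\;\mid\;\call X{\vec a}
   \;\mid\;\kil a\;\mid\;\mathbf 0\;\mid\;(P\mid P)\;\mid\;(\nu ab)P
\end{align*}
The first five prefixes are input, output, branching, selection and
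request, and their \emph{subject} is $a$. The process
$\kw{acc}\;a(x).P$ is a replicated \emph{server}. A restriction
$(\nu ab)$ creates a \emph{channel} with \emph{opposite} endpoints $a$
and $b$. Calls refer to a finite set of definitions
$X(\vec x)\doteq P$. In a signal, $c$ is one of finitely many
\emph{ports}; a signal is a request, without payload, to the outside
world. We work up to the structural congruence of~\cite{MV18}.

A \emph{thread} is a process of one of the first four forms, and a
\emph{program} is a process without free endpoints. Every program is a
parallel composition of threads and cancellations under restrictions.
A thread \emph{holds} the endpoints free in it, and an endpoint held
by no thread is \emph{dead}. We identify programs that differ only in
their cancellations and in channels with two dead endpoints. The
\emph{size} $|P|$ is the number of threads and channels of $P$.

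\subsection*{Rounds}

An \emph{environment} says which ports are open in each round
$1,2,\dots$. When a program \emph{fires}, all its threads act at once,
as follows.
\begin{enumerate}
\item If $a,b$ are opposite, $\ov ad.P$ and $b(x).Q$ become $P$ and
  $Q\{d/x\}$. Likewise $\ov a\triangleleft l_k.P$ and
  $b\triangleright\{l_i.Q_i\}$ become $P$ and $Q_k$.
\item If $a,b$ are opposite and there is a server $\kw{acc}\;b(x).Q$,
  each request $\kw{req}\;\ov ad.P$ becomes $P\mid Q\{d/x\}$.
\item A call unfolds. If $c$ is open, $\kw{sig}\;c.P$ \emph{signals}
  on $c$ and becomes $P$.
\item A prefix \emph{fails} if its subject is opposite to a dead
  endpoint, or if its port is closed. If it has a handler, it is
  replaced by the handler. Otherwise the action is skipped: an input
  obtains a fresh endpoint with a dead opposite, and a branching takes
  its last branch.
\item Servers remain, and all other threads \emph{wait}.
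\end{enumerate}
In (1)--(3) a prefix may have a handler, which is discarded. The
\emph{children} of a thread are the threads it becomes. A server or a
waiting thread is its own child.

In a typed program, the opposite of the subject of a prefix is dead
exactly when it has been cancelled. So, apart from calls and signals,
firing performs the enabled reductions of~\cite{MV18} in parallel.

\subsection*{Faults}

To \emph{crash} a thread is to replace it by cancellations of its
endpoints. To \emph{cut} a channel is to replace $(\nu ab)P$ by
$(\nu ab')(\nu a'b)(P\mid\kil{a'}\mid\kil{b'})$, with $a',b'$ fresh.
In a \emph{round at rates $(\alpha,\beta)$}, we toss an independent
coin for each thread and each channel. Threads crash with probability
$\alpha<1$, channels are cut with probability $\beta<1$, and then the
program fires. We write $\Ex_{\alpha,\beta}$ for expectation at these
rates. A statement about \emph{every run} covers all patterns of
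faults.

\section{Typing Unreliable Sessions}\label{sec:typing}

This section presents two type systems, which differ only in how they
compose processes.

\subsection*{Types}

Types are the regular trees over the constructors
\[
 \kw{end}\qquad !T.U\qquad ?T.U\qquad\oplus\{l_i:T_i\}\qquad
 \&\{l_i:T_i\}\qquad\kw{req}\,T\qquad\kw{acc}\,T .
\]
The dual $\ov T$ exchanges $!$ with $?$, $\oplus$ with $\&$, and
$\kw{req}$ with $\kw{acc}$, leaving the types of payloads unchanged.
An endpoint of type $\kw{req}\,T$ is \emph{shared}. Only shared
endpoints may be repeated in an interface $\Gamma$.

\subsection*{Typing rules}

Figure~\ref{fig:typing} gives the rules common to both systems. Those
for calls and signals are new, and the others come from~\cite{MV18}.
Each definition has a declared interface, against which its body is
checked.

\begin{figure}[t]
\small
\begin{gather*}
\rul{Out}{\Gamma,a:U\vdash P}{\Gamma,a:{!T.U},b:T\vdash\ov ab.P}\qquad
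\rul{In}{\Gamma,x:T,a:U\vdash P}{\Gamma,a:{?T.U}\vdash a(x).P}\\[1ex]
\rul{Sel}{\Gamma,a:T_k\vdash P}{\Gamma,a:\oplus\{l_i:T_i\}\vdash\ov a\triangleleft l_k.P}\qquad
\rul{Bra}{\Gamma,a:T_i\vdash P_i\ \text{ for all }i}{\Gamma,a:\&\{l_i:T_i\}\vdash a\triangleright\{l_i.P_i\}}\\[1ex]
\rul{Req}{\Gamma\vdash P}{\Gamma,a:\kw{req}\,T,b:T\vdash\kw{req}\;\ov ab.P}\qquad
\rul{Acc}{\kw{req}\,\Gamma,x:T\vdash P}{\kw{req}\,\Gamma,a:\kw{acc}\,T\vdash\kw{acc}\;a(x).P}\\[1ex]
\rul{Catch}{\Gamma,a:T\vdash\rho\quad\Gamma\vdash P\quad\kw{subject}(\rho)=a}{\Gamma,a:T\vdash\docatch\rho P}\qquad
\rul{Cancel}{}{a:T\vdash\kil a}\qquad
\rul{Nil}{}{\vdash\mathbf 0}\\[1ex]
\rul{Weak}{\Gamma\vdash P}{\Gamma,\kw{req}\,\Delta,\kw{end}\,\Theta\vdash P}\qquad
\rul{Contraction}{\Gamma,a:\kw{req}\,T,a:\kw{req}\,T\vdash P}{\Gamma,a:\kw{req}\,T\vdash P}\\[1ex]
\rul{Call}{X\text{ is declared with }\vec T}{\vec a:\vec T\vdash\call X{\vec a}}\qquad
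\rul{Sig}{\Gamma\vdash P}{\Gamma\vdash\kw{sig}\;c.P}\qquad
\rul{SigCatch}{\Gamma\vdash P\quad\Gamma\vdash Q}{\Gamma\vdash\docatch{\kw{sig}\;c.P}{Q}}
\end{gather*}
\caption{Common Typing Rules}\label{fig:typing}
\end{figure}

\subsection*{Two ways to compose}

A program is \emph{logical} if it is typable with the common rules and
the cut rule of~\cite{MV18}:
\[
 \rul{Res}{\Gamma,a:T\vdash P\qquad\Delta,b:\ov T\vdash Q}{\Gamma,\Delta\vdash(\nu ab)(P\mid Q)}
\]
It is \emph{conventional} if it is typable when $\kw{(Res)}$ is
replaced by the two rules below, as in~\cite{Vas12}:
\[
 \rul{Mix}{\Gamma\vdash P\qquad\Delta\vdash Q}{\Gamma,\Delta\vdash P\mid Q}\qquad
 \rul{Cycle}{\Gamma,a:T,b:\ov T\vdash P}{\Gamma\vdash(\nu ab)P}
\]
Logical programs are conventional. Since $\kw{(Mix)}$ is an instance
of $\kw{(Res)}$ on unused endpoints, the difference lies in
$\kw{(Cycle)}$. From now on the word ``cut'' refers to the fault, and
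we call the rule $\kw{(Res)}$.

A typed program is \emph{server-free} if $\kw{req}$ and $\kw{acc}$
occur nowhere in its typing. It has \emph{width} $w$ if each subterm
of its threads and definitions has at most $w$ free endpoints, and at
most $w$ unguarded threads and restrictions.

\begin{prop}\label{prop:sr}
Firing, crashes and cuts take logical programs to logical programs,
and shared endpoints stay shared.
\end{prop}
\begin{proof}
By~\cite[Theorem~5.1]{MV18}, if $\Gamma\vdash P$ and $P$ reduces to
$Q$ then $\Gamma\vdash Q$. The proof uses no induction on types, so it
applies to regular trees. It changes the type of an endpoint only by
consuming an input, output or choice. Unfolding a call is an instance
of their substitution lemma, and signals are immediate. A crashed
thread is retyped with $\kw{(Cancel)}$ and $\kw{(Mix)}$. For a cut,
take the instance of $\kw{(Res)}$ that binds the channel, compose each
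premise with a cancellation by $\kw{(Res)}$, and join the results by
$\kw{(Mix)}$.
\end{proof}

\section{Properties}\label{sec:properties}

We first describe what one thread can observe of the faults in a
logical program. The exchange law and the lower bounds follow. We then
state the threshold theorem.

\subsection*{The view of a thread}

Fix a typing of a logical program. Draw an \emph{arc} $u\to v$,
labelled by a channel, when the thread $u$ holds one endpoint of that
channel, the thread $v$ holds the other, and the endpoint of $v$ is
not shared. An ordinary session gives arcs in both directions. A
client has an arc to its server, but the server has none back. A path
is \emph{simple} if it repeats no thread.

\begin{lem}[Single Entry]\label{lem:entry}
Let $o$ be a thread of a logical program. All simple paths from $o$ to
a given thread $v\ne o$ end with the same channel $e(v)$. The map $e$
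is injective. Every arc $u\to v$ between threads reachable from $o$ is
labelled $e(u)$ or $e(v)$.
\end{lem}
\begin{proof}
We argue by induction on the derivation, allowing free endpoints and
counting only the arcs of bound channels. A single thread has no arcs,
and the structural rules change nothing. Consider $\kw{(Res)}$ on a
channel $f$, with endpoint $a$ on the side $V_1$ that contains $o$,
and endpoint $b$ on the other side $V_2$. All arcs between the sides
are labelled $f$.

If no path from $o$ leaves $V_1$, the induction hypothesis suffices.
Otherwise $b$ is not shared and has exactly one holder $z$, and all
arcs into $V_2$ end at $z$. There is an arc back only if $a$ is not
shared. In that case it leads to the only holder of $a$, which any
path into $V_2$ has already visited. Hence the simple paths from $o$
are the simple paths in $V_1$, possibly followed by an arc to $z$ and
a simple path from $z$ in $V_2$. So $e(z)=f$, and the remaining values
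of $e$ come from the induction hypotheses for $(V_1,o)$ and $(V_2,z)$.
These concern disjoint sets of channels, and every arc labelled $f$
touches $z$.
\end{proof}

A set $U$ of threads is \emph{closed} if no arc leaves it. We write
$D|U$ for the program obtained from $D$ by crashing all threads
outside $U$.

\begin{lem}[Locality]\label{lem:local}
Let $U$ be closed in a logical program $D$. If $D$ and $D|U$ are run
with the same coins, the descendants of $U$ are the same in both runs
and give the same signals.
\end{lem}
\begin{proof}
A server is never affected by other threads. For a prefix in $U$, the
opposite of its subject is not shared, so it is dead or held in $U$.
Hence $U$ fires identically in both programs.

The children of $U$ again form a closed set. Indeed, each of their
endpoints is fresh or was held in $U$. The opposite of a fresh
endpoint is dead or held by a child of the same thread. An unshared
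endpoint held in $U$ can pass only to children of its holder or of its
holder's partner, which is in $U$; requests from outside $U$ copy only
shared endpoints, by $\kw{(Acc)}$. Dead endpoints stay dead and shared
ones stay shared. Finally, faults only remove threads and arcs.
\end{proof}

The \emph{view} of $o$ in $D$ is $D|U$, where $U$ is the set of
threads reachable from $o$. By Lemma~\ref{lem:local}, it determines
the distribution of everything that the descendants of $o$ will do.

\begin{lem}\label{lem:view}
Apply the faults of one round to a logical program, and condition on
the thread $o$ not crashing. The distribution of the resulting view of
$o$ depends on the rates only through $(1-\alpha)(1-\beta)$.
\end{lem}
\begin{proof}
Call a reachable thread $v\neq o$ \emph{spared} if it does not crash
and $e(v)$ is not cut. As $e$ is injective, threads are spared
independently, each with probability $(1-\alpha)(1-\beta)$.

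A simple path from $o$ enters each of its threads $v$ through $e(v)$.
So it survives exactly when these threads are all spared. The spared
threads therefore determine the set $U$ that remains reachable. A
channel with both endpoints held in $U$ labels an arc, since at most
one endpoint is shared. It is thus $e(v)$ for some $v\in U$, and has
not been cut. Any other channel has a dead endpoint in the view,
whether it was cut or not. Hence the spared threads determine the
view, up to renaming.
\end{proof}

\subsection*{No threshold for logical programs}

Fix an environment and a port, and let $N_t$ be the number of threads
that signal on this port in round $t$.

\begin{thm}[Exchange Law]\label{thm:exchange}
For every logical program, if $1-\gamma=(1-\alpha)(1-\beta)$ then
\[
 \Ex_{\alpha,\beta}[N_t]=(1-\alpha)^t\;\Ex_{0,\gamma}[N_t].
\]
\end{thm}
\begin{proof}
Start a logical program $C$ at the beginning of round $s\le t$. For a
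thread $o$ of $C$, let $F_s^{\alpha,\beta}(C,o)$ be the expected
contribution to $N_t$ of $o$ and its descendants. We show, by downward
induction on $s$, that
\[
 F_s^{\alpha,\beta}(C,o)=(1-\alpha)^{t-s+1}F_s^{0,\gamma}(C,o).
\]
Suppose that the faults of round $s$ leave a program $D$ containing
$o$, and that $D$ fires to $D'$. For $s=t$, let $H(D)$ be $1$ if $o$
signals on the port and $0$ otherwise. For $s<t$, let $H(D)$ be the
sum of $F_{s+1}^{0,\gamma}(D',o')$ over the children $o'$ of $o$. By
Proposition~\ref{prop:sr} and the induction hypothesis,
\begin{align*}
 F_s^{\alpha,\beta}(C,o)&=(1-\alpha)\,(1-\alpha)^{t-s}\;
   \Ex_{\alpha,\beta}[H(D)\mid o\text{ does not crash}],\\
 F_s^{0,\gamma}(C,o)&=\Ex_{0,\gamma}[H(D)].
\end{align*}
By Lemma~\ref{lem:local}, $H(D)$ depends only on the view of $o$ in
$D$. By Lemma~\ref{lem:view}, the two expectations are equal. To
conclude, take $s=1$ and sum over $o$.
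\end{proof}

\begin{cor}[No Threshold]\label{cor:none}
Suppose that a logical program signals in round $t$ with probability
$q$ at rates $(\alpha,\beta)$. Then, at rates $(0,\gamma)$, the
expected number of threads that signal in round $t$ is at least
$q(1-\alpha)^{-t}$. If the program has at most $M$ threads at a time
in every run, then $q\le M(1-\alpha)^t$.
\end{cor}
\begin{proof}
We have $q\le\Ex_{\alpha,\beta}[N_t]$, and $N_t\le M$ in the second
case.
\end{proof}

Take $M$ unconnected copies of $\kw{Clock}$ and an even $t$. They
achieve $q=1-(1-(1-\alpha)^t)^M$, which is at least
$(1-1/e)\min\{1,M(1-\alpha)^t\}$. So, within a budget of $M$ threads,
no strategy of supervision and restart that is typable with
$\kw{(Res)}$ can even double the chance of survival obtained by doing
nothing.

The corollary compares two pairs of rates, and it uses both kinds of
fault. We next show that a polynomial lower bound remains when either
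feature is removed. First, a program might be tuned to known rates,
and be small only on average.

\begin{prop}[Known Rates]\label{prop:known}
Let $\varepsilon=\min\{\alpha,\beta\}>0$. Suppose that, at these
rates, a logical program signals in round $t$ with probability $q$,
and that its size at the start of each round $s\le t$ has second
moment at most $M^2$. Then $M^3\ge\varepsilon q^2t$.
\end{prop}
\begin{proof}
We use the Cram\'er--Rao argument. For $\theta$ near $0$, define rates
by $1-\alpha_\theta=(1-\alpha)e^{\theta}$ and
$1-\beta_\theta=(1-\beta)e^{-\theta}$. By Theorem~\ref{thm:exchange},
the expectation of $N_t$ at these rates is $e^{\theta t}\,\Ex[N_t]$.
There are finitely many runs of length $t$, so we may differentiate at
$0$. This gives $t\,\Ex[N_t]=\Ex[N_tZ]$, where $Z$ is the derivative
of the logarithm of the probability of the run.

Now $Z$ has one term for each coin. The coin of a thread contributes
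$1$ or $-(1-\alpha)/\alpha$, and that of a channel contributes $-1$ or
$(1-\beta)/\beta$. Given the earlier coins, each term has mean $0$ and
variance at most $1/\varepsilon$. Thus $\Ex[Z^2]\le tM/\varepsilon$.
By Cauchy--Schwarz, $t^2q^2\le M^2\cdot tM/\varepsilon$.
\end{proof}

Second, channels might be perfectly reliable, so that an exception
always reports a real crash.

\begin{prop}[Crashes Only]\label{prop:crash}
Suppose that a server-free logical program has at most $M$ threads at
a time in every run without cuts. At rates $(\alpha,0)$ with
$\alpha>0$, it signals in round $t$ with probability at most
$M\,(1-\alpha^2/(3M))^{t-1}$.
\end{prop}
\begin{proof}
Let $\Phi_s$ be the largest expectation of $N_t$ over the programs $C$
that can occur at the start of round $s$. Then $\Phi_t\le M$. Fix such
a $C$, with $s<t$. No endpoint is shared, so each $\kw{(Res)}$ joins
its two sides by at most one edge, and the threads of $C$ form a
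forest.

Let $\psi$ be the expectation of $N_t$ given the crashes of round $s$,
so that $0\le\psi\le\Phi_{s+1}$. By Lemma~\ref{lem:local}, $\psi$ is a
sum over the surviving connected components $U$ of numbers that depend
only on $U$. Put $x_v=1$ if $v$ survives and $x_v=-(1-\alpha)/\alpha$
otherwise. These variables are independent, with mean $0$. Define
\[
 h=\sum_{v}x_v-\sum_{\text{edges }uv}x_ux_v ,
\]
so that $\Ex[h]=0$ and $|h|\le J$, where $J=2M/\alpha^2$.

Condition on $U$ being a surviving component. Its vertices and edges
contribute $|U|-(|U|-1)=1$ to $h$. The term of each crashed neighbour
cancels with that of its single edge to $U$. No two neighbours are
adjacent, so every other term has an unconditioned factor and has mean
$0$. The conditional mean of $h$ is thus $1$ for every $U$, and
\[
 \Ex[\psi]=\Ex[h\psi]=\Ex[-h\,(\Phi_{s+1}-\psi)]\le J\,(\Phi_{s+1}-\Ex[\psi]).
\]
Hence $\Phi_s\le\Phi_{s+1}J/(J+1)\le(1-\alpha^2/(3M))\,\Phi_{s+1}$.
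\end{proof}

\subsection*{A threshold for conventional programs}

With $\kw{(Cycle)}$ the situation is reversed. Given $K$, we call
rounds $K(t-1)+1,\dots,Kt$ the $t$-th \emph{generation}. An
environment is \emph{slowed down} by keeping the ports, throughout
generation $t$, as they were in round $t$.

\begin{thm}[Threshold]\label{thm:threshold}
For every $w$ there are constants $\varepsilon_0>0$, $K$ and $c$ with
the following property. For every server-free conventional program $P$
of width $w$, and every $m\ge1$, one can construct a server-free
conventional program $Q$ such that, in every environment, the
following hold. Let $C_t$ be the program reached by $P$, without
faults, at the start of round $t$, with $|C_0|=0$. Run $Q$ in the
slowed-down environment.
\begin{enumerate}
\item In every run, no thread waits for more than $K$ consecutive
  rounds.
\item In every run, the size during generation $t$ is at most
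  $cm(|C_{t-1}|+|C_t|)$.
\item In every run, each signal in generation $t$ is on a port on
  which $P$ signals in round $t$.
\item Let $\alpha,\beta\le\varepsilon_0$ and $W=|C_1|+\dots+|C_T|$.
  With probability at least $1-cW2^{-m}$, for every $t\le T$, $Q$
  signals in generation $t$ on all the ports on which $P$ signals in
  round $t$.
\end{enumerate}
\end{thm}
\begin{proof}
The construction and its analysis occupy Appendix~\ref{app}.
\end{proof}

An error probability $p$ is obtained with $m=O(\log(W/p))$. The next
result shows that the logarithm cannot be removed, and summarises the
comparison.

\begin{cor}[Lifetime]
Fix sufficiently small rates with $\alpha>0$, and keep all ports open.
Among programs with at most $M$ threads at a time in every run, the
largest $t$ for which a signal in round $t$ can have probability at
least $1/2$ is $\Theta(\log M)$ for logical programs, and
$2^{\Theta(M)}$ for conventional programs.
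\end{cor}
\begin{proof}
The logical case is Corollary~\ref{cor:none} and the remark after it.
For conventional programs, apply Theorem~\ref{thm:threshold} to
$\kw{Clock}$; the compiled program signals at a fixed round of a
generation. Conversely, in each round all threads crash together with
probability at least $\alpha^M$. So $(1-\alpha^M)^t\ge1/2$, whence
$t\le\alpha^{-M}$.
\end{proof}

\subsection*{Discussion}

The threshold depends on the width of the program, and not on the
length of its code or of its run. One width suffices for all Turing
machines. A tape is two stacks, and a stack is a chain of threads that
each keep a symbol in their control state. Pushing forks a thread, and
a thread that is popped reports its symbol and delegates its tail.
Programs with servers can therefore be protected by interpreting them,
but for these we do not claim constant slowdown.

The constants are very large, and we have not tried to reduce them.
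The compiler relies on rounds, and a signal is emitted by many
replicas, so the observer must ignore duplicates within a generation.
Absence of deadlock in the compiled program follows from its
construction, since conventional typing alone does not provide it.

\section{Related work and future plans}\label{sec:related}

Three lines of work bear on ours: failures in session types, the cost
of logical typing, and computation with unreliable components.

Our calculus and its subject reduction theorem are due to Mostrous and
Vasconcelos~\cite{MV18}. Caires and P\'erez~\cite{CP17} account for
abortable sessions within Linear Logic, and Fowler et
al.~\cite{FLMD19} bring cancellation to a functional language.
Lagaillardie et al.~\cite{LNY22} and Fowler and Hu~\cite{FH26} extend
it to multiparty sessions. Other systems describe crashes or lost
messages in the protocol itself~\cite{BHYZ,PNW,LD23}. These works
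establish safety and progress properties in the presence of failures.
To our knowledge, none determines how long a program can keep working
when all its parts fail at a constant rate.

Typing composition by a logical rule goes back, for sessions, to
Caires and Pfenning~\cite{CP10} and Wadler~\cite{Wad12}. Dardha and
P\'erez~\cite{DP22} show that it admits strictly fewer processes than
Kobayashi's priorities~\cite{Kob06}, and Dardha and Gay~\cite{DG18}
add cycles to the logic. Our separation concerns behaviour: it applies
to every logical program that gives the required signals, however it
is written. That a crash looks like a partition is a familiar
principle of distributed computing, used for instance by Gilbert and
Lynch~\cite{GL02}. Theorem~\ref{thm:exchange} shows that under
$\kw{(Res)}$ it becomes an exact identity. Its proof follows one line
of descent at a time, as is usual for branching processes.

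Threshold theorems begin with von Neumann~\cite{vN56}.
Pippenger~\cite{Pip85} restores bundles of wires with expanders, and
G\'acs and Reif~\cite{GR88} replace each cell of an automaton by a
self-correcting layer. We use both ideas. In these models, in the
automata of G\'acs~\cite{Gac86}, and in recent work on adversarial
faults~\cite{ABGNV}, faults corrupt values on a fixed structure.
McCann and Pippenger~\cite{MP} also allow permanent defects, which are
chosen once at the start. In our model every thread and channel is
eventually lost. Augustine et al.~\cite{APRRU} maintain an expander
while up to $n/\mathrm{polylog}\,n$ of its $n$ nodes are replaced in
each round, with new nodes supplied and attached from outside. Our
elections use majority quorums~\cite{Tho79}. We take the idea of
letting left and right multiplication in a group reinforce each other
from the left-right Cayley complexes of Dinur et al.~\cite{DELLM}.

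Three questions remain. We would like to compile servers with constant
slowdown, and to extend Proposition~\ref{prop:crash} to programs with
servers. We would also like a logical rule, weaker than
$\kw{(Cycle)}$, that types elections while still guaranteeing
progress.

\begin{thebibliography}{99}
\small
\bibitem{ABGNV} A.~Anshu, N.~P. Breuckmann, L.~Golowich, Q.~T. Nguyen, and U.~Vazirani. Classical adversarial fault-tolerance and PCPs. arXiv:2608.16860, 2026.
\bibitem{APRRU} J.~Augustine, G.~Pandurangan, P.~Robinson, S.~Roche, and E.~Upfal. Enabling robust and efficient distributed computation in dynamic peer-to-peer networks. In \emph{FOCS}, 2015.
\bibitem{BHYZ} A.~D. Barwell, P.~Hou, N.~Yoshida, and F.~Zhou. Crash-stop failures in asynchronous multiparty session types. arXiv:2311.11851, 2023.
\bibitem{CP17} L.~Caires and J.~A. P\'erez. Linearity, control effects, and behavioral types. In \emph{ESOP}, 2017.
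\bibitem{CP10} L.~Caires and F.~Pfenning. Session types as intuitionistic linear propositions. In \emph{CONCUR}, 2010.
\bibitem{DG18} O.~Dardha and S.~J. Gay. A new linear logic for deadlock-free session-typed processes. In \emph{FoSSaCS}, 2018.
\bibitem{DP22} O.~Dardha and J.~A. P\'erez. Comparing type systems for deadlock freedom. \emph{J. Log. Algebr. Methods Program.}, 124, 2022.
\bibitem{DELLM} I.~Dinur, S.~Evra, R.~Livne, A.~Lubotzky, and S.~Mozes. Locally testable codes with constant rate, distance, and locality. In \emph{STOC}, 2022.
\bibitem{FH26} S.~Fowler and R.~Hu. Speak now: safe actor programming with multiparty session types. arXiv:2602.24054, 2026.
\bibitem{FLMD19} S.~Fowler, S.~Lindley, J.~G. Morris, and S.~Decova. Exceptional asynchronous session types: session types without tiers. In \emph{POPL}, 2019.
\bibitem{Gac86} P.~G\'acs. Reliable computation with cellular automata. \emph{J. Comput. Syst. Sci.}, 32:15--78, 1986.
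\bibitem{GR88} P.~G\'acs and J.~Reif. A simple three-dimensional real-time reliable cellular array. \emph{J. Comput. Syst. Sci.}, 36:125--147, 1988.
\bibitem{GL02} S.~Gilbert and N.~Lynch. Brewer's conjecture and the feasibility of consistent, available, partition-tolerant web services. \emph{SIGACT News}, 33(2), 2002.
\bibitem{HVK98} K.~Honda, V.~T. Vasconcelos, and M.~Kubo. Language primitives and type discipline for structured communication-based programming. In \emph{ESOP}, 1998.
\bibitem{Kob06} N.~Kobayashi. A new type system for deadlock-free processes. In \emph{CONCUR}, 2006.
\bibitem{LNY22} N.~Lagaillardie, R.~Neykova, and N.~Yoshida. Stay safe under panic: affine Rust programming with multiparty session types. In \emph{ECOOP}, 2022.
\bibitem{LD23} M.~A. Le Brun and O.~Dardha. MAG$\pi$: types for failure-prone communication. In \emph{ESOP}, 2023.
\bibitem{Lub94} A.~Lubotzky. \emph{Discrete Groups, Expanding Graphs and Invariant Measures}. Birkh\"auser, 1994.
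\bibitem{MP} M.~McCann and N.~Pippenger. Fault tolerance in cellular automata at high fault rates. arXiv:0709.0967, 2007.
\bibitem{MV18} D.~Mostrous and V.~T. Vasconcelos. Affine sessions. \emph{Log. Methods Comput. Sci.}, 14(4:14), 2018.
\bibitem{vN56} J.~von Neumann. Probabilistic logics and the synthesis of reliable organisms from unreliable components. In \emph{Automata Studies}, 1956.
\bibitem{PNW} K.~Peters, U.~Nestmann, and C.~Wagner. FTMPST: fault-tolerant multiparty session types. arXiv:2204.07728, 2022.
\bibitem{Pip85} N.~Pippenger. On networks of noisy gates. In \emph{FOCS}, 1985.
\bibitem{Tho79} R.~H. Thomas. A majority consensus approach to concurrency control for multiple copy databases. \emph{ACM Trans. Database Syst.}, 4(2), 1979.
\bibitem{Vas12} V.~T. Vasconcelos. Fundamentals of session types. \emph{Inf. Comput.}, 217, 2012.
\bibitem{Wad12} P.~Wadler. Propositions as sessions. In \emph{ICFP}, 2012.
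\end{thebibliography}

\appendix
\section{The Threshold Theorem}\label{app}

Throughout the appendix, ``constant'' and ``bounded'' mean depending
only on the width $w$.

\subsection*{Clocked networks}

We describe $Q$ in an intermediate notation. A \emph{clocked network}
consists of finite-state \emph{nodes}, with numbered slots that may
contain ends of \emph{links}. A node knows which slots are filled, the
age of each link, and which of the two ends it has. Time is divided
into \emph{phases}. In a phase, each node does the following, as
determined by its state and by what it has learnt so far.
\begin{enumerate}
\item It creates some links, usable from the next phase on.
\item On each end that it keeps, it may send a message, made of a
  label and some other ends, which it gives up.
\item On each end that it keeps, it receives the message sent from the
  opposite end, or learns that there is none.
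\item It may attempt a signal, and learns whether the port was open.
\item It is replaced by some nodes, among which it distributes its
  ends. Other ends are dropped. A node with no successors
  \emph{quits}.
\end{enumerate}
The network has \emph{bound} $d$ if a node handles at most $d$ ends in
a phase and has at most $d$ successors, and if links expire after $d$
phases. An \emph{accident} is the disappearance of a node, at any
point of a phase, or the loss of a message with the ends it carries.

\begin{lem}[Implementation]\label{lem:impl}
A clocked network is implemented by a server-free conventional program
in which each phase takes the same number of rounds. In every run, the
program follows the network up to accidents, and no thread waits
beyond the end of a phase. Each accident is caused by a fault of its
own, on the thread of the node or on the thread or channel of the
message. The length of a phase, and the number of threads and channels
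per node, are bounded in terms of $d$ alone.
\end{lem}
\begin{proof}
Represent a link by $2d$ channels, one for each direction and each
phase of its life. An end of the link consists of one endpoint of each
channel not yet due. A channel carries one message, and its sending
endpoint has type
\[
 S=\oplus\{\,l:{!T_{l,1}}.\,\cdots\,.{!T_{l,k_l}}.\kw{end}\,\}_l
 \qquad\text{with } T_{l,i}\in\{S,\ov S\}.
\]
The label $l$ also describes the ends that follow, and so determines
the $T_{l,i}$. These equations define a regular tree. A message takes
at most $L=1+2d^2$ actions.

A node is a call whose arguments are its endpoints. In the first round
of a phase the call unfolds. It creates the new channels, cancels the
endpoints due in this phase that it will not use, and forks a
\emph{courier}
$\ov a\triangleleft l.\,\ov ax_1.\cdots.\ov ax_k.\mathbf 0$ for each
message. The node then spends exactly $L$ rounds on each of its $d$
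slots. It branches on the label and inputs the endpoints, with a
handler on every action. A handler cancels what has been received of
this message, and records that there was none. Unused rounds are
filled with calls. One more round is reserved for the signal, also
under a handler. After $L$ further calls, the node has become the
parallel composition of its successors and of cancellations of the
remaining endpoints.

This needs finitely many definitions. They are conventionally typed,
since every endpoint is used according to its type, passed on, or
cancelled.

We check the timing by induction on phases. From the second round of a
phase, each sending endpoint due in that phase is dead or is the
subject of a courier. So every action of a node succeeds or fails at
once, and all nodes stay in step. A courier is either read in its
slot, or by then faces a dead endpoint and skips one action per round.
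It is therefore gone by the end of the phase. A crash of a node makes
it disappear. A crash of a courier, or a cut of a channel at any time,
loses at most the one message concerned.
\end{proof}

\subsection*{The graph of a run}

We turn the fault-free run of $P$ into multigraphs $G_1,G_2,\dots$.
The vertices of $G_1$ are the threads of $C_1$, together with a
\emph{stub} holding each dead endpoint. The edges are the channels. To
obtain $G_{t+1}$, replace each thread by its children, and give it one
further child, a stub, for each endpoint that it leaves dead. A stub
remains, as its own child, unless it faces another stub, in which case
both disappear. The threads of $G_t$ are those of $C_t$, and the
number of vertices is $|G_t|=O(|C_{t-1}|+|C_t|)$. Stubs will let us
tell a cancellation made by $P$ from a fault in $Q$.

The \emph{shape} of a vertex is its text, with its endpoints replaced
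by numbers. There are finitely many shapes, because threads are
renamed subterms of $P$ and its definitions. What a vertex does in a
round is determined by the ports, its own shape, the shapes of its
neighbours, and the numbers that they give to the opposite endpoints.
Let the constant $r\geq1$ bound the degree and the number of children
of a vertex. Then $\kappa=3r^2$ bounds the number of vertices within
distance two of a vertex.

\subsection*{Expanders}

We use the following consequence of Selberg's theorem
(see~\cite[Section~4.4]{Lub94}). Let $L_1$ be the list consisting of
the two elementary matrices
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, their
inverses, and four copies of the identity. There is $\lambda<1$ such
that, for every prime $p$, averaging over left or right multiplication
by $L_1$ has norm at most $\lambda$ on the functions of mean zero on
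$\mathrm{SL}_2(\mathbb Z/p)$.

By Bertrand's postulate we can choose such a group $\mathcal G$ whose
order $n$ satisfies $m\le n=O(m)$. Let $L_k$ be the list of all $8^k$
products of $k$ entries of $L_1$. It contains the identity. Different
positions of a list are treated as different entries, even when their
values coincide.

\begin{lem}\label{lem:mix}
If $S\subseteq\mathcal G$ and $|S|\le n/4$, then at most
$16\lambda^{2k}|S|$ elements $g$ have $lg\in S$ for at least half of
the $l\in L_k$. The same holds with $gl$ in place of $lg$.
\end{lem}
\begin{proof}
Let $f(g)$ be the fraction of such $l$. Then
$\sum_g(f(g)-|S|/n)^2\le\lambda^{2k}|S|$, and each $g$ in question
contributes at least $1/16$.
\end{proof}

Fix $B=L_k$ with $16\lambda^{2k}\le1/(4\kappa)$, then $A=L_j$ with
$16\lambda^{2j}\le1/(4|B|^3)$, and put $\delta=1/(16\kappa|B|^3)$.
These choices do not depend on $m$.

\subsection*{The protocol}

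\begin{defi}[Layout]
The \emph{layout} for round $t$ is the multigraph on the \emph{sites}
$(u,g)\in G_t\times\mathcal G$ with the following edges:
\begin{itemize}
\item a \emph{vertical} edge between $(u,g)$ and $(v,g)$ for each edge
  $uv$ of $G_t$;
\item a \emph{left} edge from $(u,g)$ to $(u,ag)$ for each $a\in A$;
\item a \emph{right} edge from $(u,g)$ to $(u,gb)$ for each $b\in B$.
\end{itemize}
\end{defi}

A \emph{replica} at $(u,g)$ is a node that knows the shape of $u$ and
has a slot for each end of an edge at this site. The slots are indexed
by the endpoints of $u$, and by the entries of $A$ and $B$ with a
direction. A replica does not know $g$. Initially every site of the
first layout has a replica, and every edge is a link.

We use three subroutines. To \emph{test} a link, its holders send a
label on it; it \emph{answers} at an end where the label arrives. To
\emph{lay} a link along a route, a node creates a link and has one end
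forwarded along existing links, with a label naming its route and
purpose. The last node stores the end in a slot reserved for that
label. If a hop is missing, the end is dropped. To \emph{merge} a
numbered family of parallel links, each side tests them all and keeps
the first that answers. Without accidents, both sides keep the same
link, provided there is one of which they hold both ends.

Routes have at most three hops, and all instances of a subroutine run
in parallel. A generation consists of five steps, with a fixed number
of phases. After Step~1 we omit the vertex $u$ where it does not vary.

\medskip\noindent\textbf{Step 1: Simulate.}
On each vertical link, a replica at $(u,g)$ sends its shape and the
number of the corresponding endpoint. It quits unless it hears on all
its vertical slots. It now knows what $u$ does in this round. If $u$
attempts a signal, so does the replica. If $u$ passes an endpoint to
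its partner, the replica sends the corresponding vertical end over the
vertical link of the subject. If $u$ receives an endpoint, the replica
expects such an end, and quits if none comes.

Next, $r$ new links are laid along each left and right link. The
replica is then replaced by a node at $(u',g)$ for each child $u'$ of
$u$. The $i$-th child takes the $i$-th copies of the left and right
links, and the vertical ends for its endpoints. The channels created
by $u$ become new vertical links.

\medskip\noindent\textbf{Step 2: Probe.}
For $x=(b_0,b_1,b_2)\in B^3$, write $gx$ for $gb_0^{-1}b_1b_2$. For
each $x$, the node at $g$ lays a \emph{probe} along the right links
\[
 g\;\to\;gb_0^{-1}\;\to\;gb_0^{-1}b_1\;\to\;gx
\]
and tests it. A node is \emph{full} if all the probes it laid answer.
Full nodes announce this on their left links. The node at $g$ is
\emph{supported} if it hears the announcement from $ag$, on its
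outgoing link for $a$, for more than half of the $a\in A$.

\medskip\noindent\textbf{Step 3: Bypass.}
For each $x\in B^3$ and $a\in A$, the node at $g$ lays a link along
\[
 g\;\to\;ag\;\to\;agx\;\to\;gx ,
\]
using a left link, a probe, and a left link backwards. For each $x$
these $|A|$ links are merged, and we call the result the \emph{long
link} $x$ of $g$. Then the unsupported nodes quit.

\medskip\noindent\textbf{Step 4: Vote.}
For $b\in B$, the \emph{$b$-th voter} of a site $(u,h)$ of the next
layout is the node at $(u,hb)$, if there is one. For each edge of that
layout, the $b$-th voters of its two sites lay a link, the
\emph{$b$-th candidate} for the edge. For a vertical or left edge,
they lay it along the vertical or left link between them. For the
right edge from $h$ to $hb'$, they lay it along the long link
$(b,b',b)$, which leads from $hb$ to $hb'b$.

The long link $(b,1,b')$ leads from the $b$-th voter of a site to its
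$b'$-th voter. Each voter tests these links and chooses the first
voter that answers, counting itself as answering. It sends that voter
one \emph{ballot}, containing its ends of the candidates for the edges
at the site.

\medskip\noindent\textbf{Step 5: Renew.}
A voter with more than $|B|/2$ ballots for a site creates a replica
there, with its own shape and all the ends in those ballots. All old
nodes quit. The new replicas merge the candidates for each edge.

\medskip
This is a clocked network with a constant bound, and no link is used
beyond the generation after the one in which it is made. We let $Q$ be
its implementation by Lemma~\ref{lem:impl}, and $K$ the number of
rounds in a generation. Only the initial process depends on $m$; the
definitions do not.

\subsection*{Analysis}

\begin{lem}[Safety]\label{lem:safe}
In every run, at the start of generation $t$, all nodes are replicas
at distinct sites of the layout for round $t$, and have the correct
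shapes. A link whose two ends are held lies in the two slots of an
edge of this layout.
\end{lem}
\begin{proof}
By induction on $t$. In Step~1, a replica that does not quit has heard
correct information from all its neighbours, and it finds the ports as
$u$ finds them. So it acts as $u$ does, and the claim holds for the
next layout after this step. Thereafter, a forwarded end either
reaches the slot named by its route or is lost. In particular, the
ends of a candidate can reach only the two sites of its edge. Each
site has at most $|B|$ voters, and each casts at most one ballot for
it, so at most one voter obtains a majority.
\end{proof}

\begin{defi}[Health]
Given sets $S_u\subseteq\mathcal G$, the network is \emph{complete
outside} them if each site $(u,g)$ with $g\notin S_u$ has a node, and
each edge between two such sites is a link. It is
\emph{$\sigma$-healthy} if this holds for some sets with
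$|S_u|\le\sigma n$ for all $u$.
\end{defi}

\begin{lem}[Repair]\label{lem:repair}
A generation without accidents takes a $\delta$-healthy network to a
$\delta/2$-healthy one.
\end{lem}
\begin{proof}
Let the network be complete outside the sets $S_v$. For each vertex
$u'$ of $G_{t+1}$, with parent $u$, we define sets $S^1$, $S^2$ and
$S^3$ in turn.

\emph{Step 1.} Let $S^1$ be the union of the $S_v$ over the vertices
$v$ within distance two of $u$. Then $|S^1|\le\kappa\delta n$. For
$g\notin S^1$, the replicas at $g$ of $u$ and of its neighbours hear
on all their vertical slots. So any end expected at $(u,g)$ arrives,
and $(u',g)$ obtains a node. An edge of $G_{t+1}$ at $u'$ is either
new, or its endpoint was held by $u$ or by a neighbour of $u$. It
follows that after Step~1 the network is complete outside the sets
$S^1$.

\emph{Step 2.} Let $N$ be the set of $g$ for which the route of some
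probe from $g$ meets $S^1$. Each of the four positions on a route is a
bijective function of $g$. Hence $|N|\le4|B|^3\kappa\delta n=n/4$. The
nodes outside $N$ are full. Put
\[
 S^2=S^1\cup\{g: ag\in N\text{ for at least half of the }a\in A\}.
\]
The nodes outside $S^2$ are supported. By Lemma~\ref{lem:mix} and the
choice of $A$, we have $|S^2|\le2\kappa\delta n\le n/4$.

\emph{Step 3.} We claim that any two supported nodes at $g$ and $gx$
obtain the long link $x$, whether or not they lie in $S^2$. Their two
majorities have an entry $a$ in common. So the left links from $g$ to
$ag$ and from $gx$ to $agx$ are present. The node at $ag$ is full, so
its probe $x$ reaches the node at $agx$, which is unique. The route
for $a$ is therefore complete, and the merge succeeds.

\emph{Steps 4 and 5.} By the claim, the remaining voters of any site
are pairwise linked, so they all choose the same voter. Put
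\[
 S^3=\{h: hb\in S^2\text{ for at least half of the }b\in B\}.
\]
By Lemma~\ref{lem:mix} and the choice of $B$, we have
$|S^3|\le2\kappa\delta n/(4\kappa)=\delta n/2$. A site outside $S^3$
has more than $|B|/2$ voters outside $S^2$, so it obtains a replica.

Take an edge between two such sites. Their two majorities have an
entry $b$ in common, so both $b$-th voters lie outside their sets
$S^2$. The link along which they lay the $b$-th candidate is present:
by Step~1 if it is vertical or left, and by the claim if it is long.
Their ballots bring the ends of this candidate to the two new replicas,
and the merge succeeds. Thus the new network is complete outside the
sets $S^3$.
\end{proof}

We place each node of generation $t$ at the site of the replica, at
the start of that generation, from which it descends. We place an
accident at the site of the node that disappears, or of the sender of
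the lost message.

\begin{lem}[Sparse Accidents]\label{lem:sparse}
There is a constant $\eta>0$ with the following property. Suppose that
generation $t$ starts $\delta$-healthy and that, for each $u\in G_t$,
at most $\eta n$ accidents occur at the sites of $u$. Then the
generation ends $\delta$-healthy, and each signal of $P$ in round $t$
is emitted by some replica.
\end{lem}
\begin{proof}
Compare the generation with the one that starts from the same network
and has no accidents. Identify the links of the two by their creator
and purpose. In both, each message travels a bounded distance $R_0$ in
the layout for round $t$. By induction on $i$, the nodes placed at
distance more than $iR_0$ from every accident have the same states and
the same ends in both, after $i$ phases. The number of phases is
constant. So there is a constant $R$ such that, at a site $(u,h)$ with
no accident within distance $R$, both generations give the same
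signals and produce the same replicas at the sites $(u',h)$ of the
children of $u$, holding the same ends.

Let $E_u$ be the set of the remaining $h$. Boundedly many vertices of
$G_t$ lie within distance $R$ of $u$, and the layout has bounded
degree. So $|E_u|\le c_0\eta n$ for a constant $c_0$. Take
$\eta=\delta/(2c_0)$. By the proof of Lemma~\ref{lem:repair}, the new
network is complete outside the sets $S^3\cup E_u$, which have size at
most $\delta n$. If $u$ signals, so does its replica at any
$g\notin S^1\cup E_u$. Such a $g$ exists because
$\kappa\delta+\delta/2<1$.
\end{proof}

\subsection*{Theorem~\ref{thm:threshold} (Threshold)}

\begin{proof}
Part (1) is given by Lemma~\ref{lem:impl}. By Lemma~\ref{lem:safe} and
its proof, there are $O(n|G_t|)$ nodes during generation $t$, and a
replica signals only when its vertex does. This gives (2) and (3).

For (4), fix $t$ and $u\in G_t$. Every node and link is made for a
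purpose that fixes, up to a bounded distance, the sites at which it
can be used. There are boundedly many per site and generation. So, by
Lemma~\ref{lem:impl}, at most $c_1n$ coins can cause an accident at
the sites of $u$ in generation $t$, for a constant $c_1$. They are
tossed in generations $t-1$ and $t$, and each is known to be one of
them before it is tossed. Number them in the order of tossing. Any
given $i$ of them all produce faults with probability at most
$\varepsilon_0^{\,i}$. Hence more than $\eta n$ accidents occur with
probability at most
\[
 2^{c_1n}\,\varepsilon_0^{\,\eta n}=2^{-n},
 \qquad\text{where we set }\varepsilon_0=2^{-(c_1+1)/\eta}.
\]
There are $O(W)$ pairs $(t,u)$ with $t\le T$, and $n\ge m$. So, with
probability at least $1-cW2^{-m}$, the bound on accidents holds for
all of them. The initial network is $0$-healthy, and
Lemma~\ref{lem:sparse} then applies to each generation in turn.
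\end{proof}

\end{document}
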